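\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\brt}{\mathcal G}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Order}{\mathcal O}
\newcommand{\id}{\operatorname{id}}

\title[The broken ray transform on simple manifolds]{The broken ray transform on a simple manifold need not be injective in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenig and Salo asked whether a function on a simple manifold is determined by its integrals over the broken rays with endpoints in a given open part of the boundary.
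We show that the answer is negative in every dimension, including the overdetermined case of dimension three and higher.
The counterexample is a nearly round convex Euclidean domain with a small and weak lens at its center.
The measurements cover almost half of the boundary, yet they miss every odd function supported near the center.
In the same geometry we find two non-isometric simple metrics whose reflected rays have identical travel times and exit directions.
\end{abstract}

\subjclass[2020]{Primary 53C65; Secondary 35R30, 37J40, 78A05}
\keywords{Broken ray transform, simple manifold, travel time tomography, perfect imaging, invariant curves}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold with boundary.
Suppose that rays can be sent and received on an open set $E\subset\partial M$, and that the rest of the boundary is a mirror.
The broken ray transform assigns to a function its integrals over the reflected geodesics that begin and end in $E$.
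Kenig and Salo obtained this transform from Calder\'on's problem with partial data and posed the following question \cite[end of Section~2]{KS}.
\begin{quote}
If $M$ is simple and $E$ is nonempty and open, must a continuous function with vanishing broken ray transform be zero?
\end{quote}

In dimension $n\geq3$ there are good reasons to expect a positive answer.
Every point of a simple manifold is joined to $E$ by a geodesic.
The rays depend on $2n-2$ parameters while the function depends on only $n$.
Moreover, when $E$ is suitable, rays gliding along the mirror determine the whole Taylor series of the function at the boundary \cite{I:bdy}.
We prove that the answer is nevertheless negative in all dimensions, and that uniqueness also fails in the corresponding nonlinear problem.

\subsection{Main results}

Theorem~\ref{thm:lin} gives a simple manifold which is almost the Euclidean unit ball.
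The boundary is as close to the sphere as we like.
The metric is conformally Euclidean, uniformly close to the Euclidean one, and equal to it outside an arbitrarily small ball.
The set $E$ is any prescribed cap smaller than a hemisphere.
We determine the kernel of the transform among functions supported near the center: it consists exactly of the odd functions.
These functions vanish near the boundary, so boundary determination says nothing about them.

Theorem~\ref{thm:nonlin} concerns travel time tomography with reflections.
We place a small inclusion either slightly above or slightly below the center of the same manifold.
The two metrics are simple and not related by the natural gauge, but all travel times and exit directions measured on a large open set are exactly the same.

The construction has three steps.
First we design a radial lens which, together with the unit sphere as a mirror, sends every ray passing near the center back along its image under $x\mapsto-x$.
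Odd functions integrate to zero over such a pair of chords, but the ball is not simple, since antipodal boundary points are conjugate.
Second, we shave a thin layer off the ball so as to remove at least one point of each antipodal pair, leaving the sphere intact on an upper cap.
This makes the manifold simple and keeps the cancellation for all central rays except the nearly horizontal ones.
Third, we shape the shaved layer so that these exceptional rays never reach $E$.
Invariant tori do not in general confine trajectories when $n\geq3$, but an axial symmetry reduces the matter to Moser's theorem on maps of an annulus.

\subsection{Earlier and related results}

For $E=\partial M$ the transform is the geodesic ray transform, which is injective on simple manifolds \cite{Mu,SU}.
Likewise, the full boundary distance function determines a simple metric within its conformal class \cite{MR}.
With mirrors, injectivity is known in the Euclidean ball for functions quasianalytic in the angular variable \cite{I:disk}, in various domains with flat mirrors \cite{H,I:refl}, for certain planar obstacles with corners \cite{Es}, and for one strictly convex obstacle in nonpositive curvature \cite{IS,IP}.
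See \cite{JR} for a survey.

The counterexamples in \cite{I:refl,IS} use tubular parts or obstacles, and those manifolds are not simple.
In the plane, conjugate points created by a mirror are known to cancel singularities \cite{Zh}, as conjugate points do for geodesics on surfaces \cite{MSU}.
We are not aware of an earlier counterexample on a simple manifold of dimension three or higher.

Several of our ingredients are classical.
The cancellation of odd functions is that of Funk's transform on the sphere \cite{Fu}.
The lens is obtained from the Abel inversion formula used by Luneburg \cite{Lu}.
Its combination with a mirror imitates Maxwell's fish eye mirror \cite{Le}, which is a round hemisphere and is not simple; related instruments are described in \cite{THSB}.
Confinement by invariant curves appears in convex billiards \cite{La} and in axially symmetric magnetic traps \cite{Ar}.
Moving a bump of the metric without changing its effect on geodesics is an idea found in \cite{CK}.
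What is new here is a way to obtain exact cancellation along \emph{all} measured rays while keeping the manifold simple.

Our results give no counterexample to Calder\'on's problem.
The reduction in \cite{KS} also provides attenuated transforms, which we do not consider, and uniqueness of the metric from one boundary patch has recently been announced in \cite{OA}.
The Dirichlet to Neumann map of the wave equation on any open part of the boundary also determines the metric \cite{KKL}.
Thus theorem~\ref{thm:nonlin} shows that, even for simple metrics, travel times carry strictly less information than waves.

\subsection{Outline}

Section~\ref{sec:stat} contains the definitions and the precise statements.
In section~\ref{sec:geom} we build the manifold and prove the geometric lemmas.
Theorems~\ref{thm:lin} and~\ref{thm:nonlin} are proved in sections~\ref{sec:lin} and~\ref{sec:nonlin}.

\section{Notation and precise statement of results}
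\label{sec:stat}

\subsection{Notation and assumptions}

All metrics and boundaries are smooth.
A compact connected Riemannian manifold is \emph{simple} if its boundary is strictly convex, it is non-trapping, and it has no conjugate points.
This is equivalent to the definition by the exponential map used in \cite{KS}, and it is an open condition on the metric; see \cite[Section~3.8]{PSU}.

A \emph{chord} is a unit speed geodesic segment of positive length with both endpoints on $\partial M$.
A \emph{broken ray} is a finite sequence of chords in which consecutive chords meet according to the law of reflection.
Let $\Gamma_E$ be the set of broken rays with both endpoints in $E$; reflections on $E$ are allowed.
The broken ray transform of $f\in C(M)$ is
\[
\brt_Ef(\gamma)=\int f(\gamma(t))\,\der t,\qquad\gamma\in\Gamma_E.
\]

Let $v$ be a strictly inward unit vector based in $E$.
We follow the reflected geodesic with initial velocity $v$ and denote by $\tau(v)\in(0,\infty]$ the first positive time at which it hits $E$.
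If $\tau(v)<\infty$, we denote by $\alpha(v)\in TM$ the velocity with which it arrives.
The pair $(\tau,\alpha)$ is the \emph{broken lens data} on $E$.

Throughout, $n\geq2$ and $0<\delta<1/4$ are fixed.
We write $B(x,r)$ for open Euclidean balls, $S$ for the unit sphere of $\R^n$, and $g_S$ for its round metric.
The \emph{axis} is the $x_n$-axis.
For a domain $M\subset\R^n$ with the origin in its interior we put
\begin{align*}
E&=\{x\in\partial M;\ x_n<-\delta\abs x\},\\
E'&=\{x\in\partial M;\ -(1-\delta)\abs x<x_n<-\delta\abs x\}.
\end{align*}
Estimates written with $\Order$ for smooth maps hold with all derivatives, uniformly on compact sets.

\subsection{Statement of results}

\begin{theorem}
\label{thm:lin}
There are a smooth radial function $N\colon\R^n\to[0,\delta]$ supported in $B(0,\delta)$, a number $r\in(0,\delta)$, and compact strictly convex domains $M\subset\R^n$ with boundary arbitrarily $C^\infty$ close to $S$, such that the following hold for the metric $g=e^{2N}\abs{\der x}^2$.
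\begin{enumerate}
\item The manifold $(M,g)$ is simple.
\item A continuous function $f$ supported in $\bar B(0,r)$ satisfies $\brt_Ef=0$ if and only if $f(-x)=-f(x)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The question of Kenig and Salo has a negative answer in every dimension $n\geq2$.
The kernel may contain an infinite dimensional space of smooth functions compactly supported in the interior.
\end{corollary}

\begin{proof}
The rays considered in \cite{KS} form a subset of $\Gamma_E$, so theorem~\ref{thm:lin} applies.
\end{proof}

\begin{theorem}
\label{thm:nonlin}
The domain $M$ in theorem~\ref{thm:lin} can be chosen so that the following holds.
Arbitrarily $C^\infty$ close to $g$ there are conformally Euclidean simple metrics $g_+$ and $g_-$ on $M$, both equal to $g$ outside $B(0,r)$, such that
\begin{enumerate}
\item $g_+$ and $g_-$ have the same broken lens data on $E'$, and
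\item no isometry $(M,g_+)\to(M,g_-)$ fixes $E'$ pointwise.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rmk:sharp}
The size of $E$ is essentially optimal for this example.
If $E$ is enlarged to $\{x\in\partial M;\ x_n<\delta\abs x\}$, the transform becomes injective on continuous functions supported in $\bar B(0,r)$.
We prove this at the end of section~\ref{sec:lin}.
\end{remark}

\begin{remark}
The proof that odd functions are in the kernel applies unchanged to any symmetric tensor field supported in $\bar B(0,r)$ whose pullback by $x\mapsto-x$ is its negative.
\end{remark}

\begin{remark}
The lens is small in the uniform norm but not in $C^2$, and it is not real analytic.
We make no claim about exactly Euclidean domains or about real analytic manifolds.
\end{remark}

\section{Construction of the manifold}
\label{sec:geom}

\subsection{The lens}

Put $a=\delta/4$.
Choose a smooth nondecreasing function $\chi\colon[0,1]\to[0,1]$ which vanishes precisely on $[0,a]$ and equals one on $[2a,1]$.
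Define
\[
\Theta(p)=\pi-2\chi(p)\arcsin p.
\]
Then $\Theta=\pi$ on $[0,a]$, $\Theta'<0$ on $(a,1)$, and $\Theta(p)=2\arccos p$ on $[2a,1]$.
We construct a metric for which $\Theta(p)$ is the polar angle swept in the unit ball by a geodesic of angular momentum $p$.

Let $F(k)=\Theta(k)-2\arccos k=2(1-\chi(k))\arcsin k$, extended by zero for $k>1$.
We have $F(k)=kG(k^2)$, where $G\colon[0,\infty)\to[0,\pi]$ is smooth and vanishes on $[4a^2,\infty)$.
Set
\[
\mu(y)=\frac1\pi\int_y^\infty\frac{F(k)\,\der k}{\sqrt{k^2-y^2}}
=\frac1\pi\int_0^\infty G(y^2+u^2)\,\der u.
\]
This is a smooth function of $y^2$ with $0\leq\mu\leq2a$, and it vanishes for $y\geq2a$.

Put $b(y)=1-y\mu'(y)$.
Substituting $k=y\cosh u$ in the first integral and differentiating gives $y\mu'(y)=\frac1\pi\int_y^1kF'(k)(k^2-y^2)^{-1/2}\der k$ for $0<y<1$.
Since $\int_y^12k(1-k^2)^{-1/2}(k^2-y^2)^{-1/2}\der k=\pi$, we obtain
\begin{equation}
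\label{eq:b}
b(y)=\frac1\pi\int_y^1\frac{-k\,\Theta'(k)}{\sqrt{k^2-y^2}}\,\der k>0,\qquad 0<y<1.
\end{equation}
Also $b(0)=1$, and $b(y)=1$ for $y\geq2a$.
Hence $Y\mapsto x=e^{-\mu(\abs Y)}Y$ is a diffeomorphism of $\R^n$, equal to the identity outside $B(0,2a)$.
We write $y=\abs Y$ and define $N(x)=\mu(y)$.
Then
\begin{equation}
\label{eq:g}
g=e^{2N}\abs{\der x}^2=b(y)^2\der y^2+y^2g_S
=\abs{\der Y}^2+\frac{b(y)^2-1}{y^2}(Y\cdot\der Y)^2.
\end{equation}
For $y<a$ the integral in \eqref{eq:b} runs only over $[a,1]$.
Therefore $g$ is real analytic in the coordinates $Y$ in the ball $\{y<a\}$.

We parametrize the geodesics crossing the unit ball by
\[
P=\{(s,\eta);\ s\in S,\ \eta\perp s,\ \abs\eta<1\}\subset T^*S,
\]
and we write $P_\rho=\{(s,\eta)\in P;\ \abs\eta\leq\rho\}$ and $q=\sqrt{1-\abs\eta^2}$.
A geodesic has \emph{entry data} $(s,\eta)$ if it enters the ball at $s$ with velocity $\eta-qs$.
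It has \emph{exit data} $(s,\eta)$ if it leaves at $s$ with velocity $\eta+qs$.
Let $\sigma\colon P\to P$ take entry data to exit data, and let $L(z)$ be the time spent in the ball by the geodesic with entry data $z$.
Finally, put
\[
A(s,\eta)=(-s,-\eta).
\]
The geodesic with entry data $Az$ is the image under $x\mapsto-x$ of the one with entry data $z$.

\begin{lemma}
\label{lma:geod}
Consider the $g$-geodesic with entry data $(s,\eta)$ and let $p=\abs\eta$.
It lies in a plane through the origin.
Along it $y$ decreases from $1$ to $p$ and then increases to $1$.
If $p>0$, the polar angle is strictly monotone and changes by $\Theta(p)$.
The map $\sigma$ preserves $\abs\eta$, and on $P_a$ we have $\sigma=A$ and $L=L_0$ for a constant $L_0$.
\end{lemma}

\begin{proof}
If $p=0$, the geodesic is a diameter.
Otherwise, by rotational symmetry and \eqref{eq:g}, it is planar and satisfies $y^2\dot\theta=p$ and $b^2\dot y^2=1-p^2/y^2$.
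This gives the behavior of $y$ and $\theta$.
By \eqref{eq:b} and Fubini's theorem the total angle is
\begin{align*}
2\int_p^1\frac{p\,b(y)\,\der y}{y\sqrt{y^2-p^2}}
&=-\frac2\pi\int_p^1\Theta'(k)\int_p^k\frac{pk\,\der y}{y\sqrt{(y^2-p^2)(k^2-y^2)}}\,\der k\\
&=-\int_p^1\Theta'(k)\,\der k=\Theta(p),
\end{align*}
because the inner integral equals $\pi/2$.
For $p\leq a$ the exit data is thus the entry data rotated by $\pi$ in the plane of the geodesic, so $\sigma=A$.
All geodesics from $s$ with $p\leq a$ end at $-s$, so they have the same length by the first variation formula.
By symmetry this length does not depend on $s$.
\end{proof}

\begin{lemma}
\label{lma:conj}
If two points of the closed unit ball are conjugate along a $g$-geodesic, then they are antipodal points of $S$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the full geodesic in the ball, and assume first that $0<p<1$.
Reflection in the plane $\Pi$ of $\gamma$ is an isometry.
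Hence the parts of a Jacobi field tangent and normal to $\Pi$ are Jacobi fields, and we may treat them separately.

Infinitesimal rotations give the Jacobi fields $\Lambda\gamma(t)$, where $\Lambda\colon\Pi\to\Pi^\perp$ is linear.
By a dimension count these are all the Jacobi fields normal to $\Pi$.
If a nonzero such field vanishes at two points, the two points are linearly dependent.
Since $\Theta\leq\pi$, they are then the endpoints of $\gamma$, and they are antipodal.

Within $\Pi$ the Jacobi equation for the normal component is scalar.
Parametrize $\gamma$ by $[-\ell,\ell]$ so that $\gamma(0)$ is the turning point and has polar angle zero.
In the orthonormal polar frame we have $\dot\gamma=ce_r+(p/y)e_\theta$, where $c=\pm\sqrt{1-p^2/y^2}$ has the sign of $t$.
We use the unit normal $(p/y)e_r-ce_\theta$.
Rotating $\gamma$ gives the solution $J_1=-yc$, which vanishes only at $t=0$.
Varying $p$ gives an even solution $J_2$ with $J_2(0)=b(p)>0$.
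The endpoint $\gamma(\ell)$ has polar angle $\Theta(p)/2$, so
\[
J_2(\ell)=-\tfrac12\Theta'(p)\sqrt{1-p^2}\geq0.
\]
By Sturm's separation theorem $J_2$ has at most one zero in $(0,\ell]$.
It changes sign at any interior zero, so $J_2>0$ on $(-\ell,\ell)$.
Applying Sturm's theorem again, a nonzero solution can vanish twice in $[-\ell,\ell]$ only if its zeros are $\pm\ell$ and $J_2(\ell)=0$.
In that case $p\leq a$, and the endpoints are antipodal.

Finally, suppose that a diameter has a pair of conjugate points other than its two endpoints.
Then its index form is negative on some field vanishing at the endpoints.
The same holds for nearby geodesics with $p>0$.
By the Morse index theorem they have an interior point conjugate to an endpoint, contradicting what we have just proved.
\end{proof}

\subsection{The mirror}

Choose a smooth even function $\Psi\colon[-1,1]\to[1,\infty)$ such that
\begin{itemize}
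\item $\Psi=1$ on $[\delta,1-\delta]$,
\item $\Psi'<0$ on $(0,\delta)$ and $\Psi'>0$ on $(1-\delta,1)$, and
\item $\max\Psi<(1-a^2/4)^{-1/2}$.
\end{itemize}
Choose also a smooth $\beta\colon\R\to[0,1]$ with $\beta(u)+\beta(-u)=1$ and $\beta(u)=0$ for $u\geq\delta/4$.
For $s\in S$ put $\psi(s)=\beta(s_n)\Psi(s_n)$.
Then $\psi\geq0$,
\begin{equation}
\label{eq:psi}
\psi(s)+\psi(-s)=\Psi(s_n)\geq1,
\end{equation}
and $\psi$ vanishes on the cap
\[
C=\{s\in S;\ s_n>\delta/4\}.
\]
For small $\eps>0$ our domain is
\[
M=\{us;\ s\in S,\ 0\leq u\leq1-\eps\psi(s)\}.
\]
Its boundary contains $C$ and tends to $S$ in $C^\infty$ as $\eps\to0$.

\begin{lemma}
\label{lma:simple}
For small $\eps>0$ the manifold $(M,g)$ is simple.
\end{lemma}

\begin{proof}
The metric is Euclidean near $\partial M$, and $\partial M$ is strictly convex for small $\eps$.
By lemma~\ref{lma:geod} no geodesic is trapped.
By \eqref{eq:psi} the set $M$ contains no antipodal pair of points of $S$, so there are no conjugate points by lemma~\ref{lma:conj}.
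\end{proof}

We extend each chord of $M$ by straight segments to $S$, and speak of its entry and exit data.
If a chord has exit data $z\in P_{1/2}$, the next chord of a broken ray has entry data $R_\eps z$.
Here $R_\eps$ is a Euclidean construction: we take the line with exit data $z$, reflect it at its nearby intersection with $\partial M$, and record the entry data of the reflected line.
The intersection is transversal, so $R_\eps z$ is smooth in $(\eps,z)$, and $R_0=\id$.
We will repeatedly use the following observation:
\begin{equation}
\label{eq:cap}
R_\eps(s,\eta)=(s,\eta)\qquad\text{when }s\in C.
\end{equation}
A chord whose entry or exit point lies in $C$ actually begins or ends at that point.

The geodesic flow and the law of reflection preserve the symplectic structure on the space of oriented geodesics (see e.g.\ \cite{Ta}).
Thus $R_\eps$, and the scattering map of any metric considered below, are symplectic for the canonical form of $T^*S$.
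We denote by $X_K$ the Hamiltonian vector field of a function $K$.

\begin{lemma}
\label{lma:refl}
We have $R_\eps=\id+2\eps X_K+\Order(\eps^2)$, where $K(s,\eta)=\psi(s)q$.
\end{lemma}

\begin{proof}
Write $R_\eps(s,\eta)=(s',\eta')$ and $v=\eta+qs$.
The reflection takes place at $x=s-\eps\psi q^{-1}v+\Order(\eps^2)$, and the reflected velocity is $\eta-qs+\Order(\eps)$.
Following the reflected line backwards to $S$ gives
\[
s'=s-2\eps\psi q^{-1}\eta+\Order(\eps^2).
\]
The outer unit normal at $x$ is $\nu=x/\abs x+\eps\nabla\psi+\Order(\eps^2)$.
The angular momentum $x\wedge v$ is constant along lines and changes by $-2(v\cdot\nu)\,x\wedge\nu$ in the reflection.
Therefore
\[
s'\wedge\eta'=s\wedge\eta-2\eps q\,s\wedge\nabla\psi+\Order(\eps^2).
\]
To first order $s'-s$ is parallel to $\eta$, so the part of $\eta'-\eta$ tangent to $S$ is $-2\eps q\nabla\psi+\Order(\eps^2)$.
This is the claim, since Hamilton's equations for $K$ read $\dot s=-\psi q^{-1}\eta$ and $\nabla_t\eta=-q\nabla\psi$.
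\end{proof}

\subsection{Confinement}

We use the following form of Moser's small twist theorem \cite[Theorem~3]{Mo}; see also \cite{Or}.

\begin{theorem}[Moser]
\label{thm:moser}
There is an integer $l$ such that for every compact interval $I$ of positive length and every $C_0\geq1$ there is $\kappa>0$ with the following property.
Let $0<\eps\leq1$, and let
\[
(\theta,h)\mapsto\bigl(\theta+\eps\omega(h)+\eps F_1(\theta,h),\ h+\eps F_2(\theta,h)\bigr)
\]
be a smooth embedding of $\R/\Z\times I$ into $\R/\Z\times\R$.
Assume that $\abs{\omega'}\geq C_0^{-1}$, $\|\omega\|_{C^l}\leq C_0$ and $\|F_1\|_{C^l}+\|F_2\|_{C^l}\leq\kappa$.
Assume also that every smooth noncontractible simple closed curve meets its image.
Then the graph of some continuous function $\R/\Z\to I$ is mapped onto itself.
\end{theorem}

The next lemma allows a small perturbation of the metric, which is needed for theorem~\ref{thm:nonlin}.

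\begin{lemma}
\label{lma:trap}
There is $\rho\in(0,a/2)$ with the following property.
Let $w$ be a smooth function supported in $B(0,\delta)$ and radial about some point of the axis.
Let $\eps>0$ be small enough, depending on $w$, and let $\abs\lambda\leq\eps^2$.
Consider a broken ray in $(M,e^{2\lambda w}g)$ whose first chord has entry data $(s,\eta)\in P_\rho$.
\begin{enumerate}
\item If $\abs{s_n}\leq\delta/2$, the final point $x$ of the ray satisfies $\abs{x_n}<\delta\abs x$.
\item If $\abs{s_n}\geq1-\delta/2$, it satisfies $\abs{x_n}>(1-\delta)\abs x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain and the metric are invariant under all orthogonal maps fixing the axis pointwise.
The ray therefore stays in the span of $e_n$, $s$ and $\eta$.
Any three dimensional section containing the axis is a copy of the example with $n=3$, and the example with $n=2$ is a section of that one.
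So we may assume $n=3$.

\emph{Step 1: the averaged system.}
Let $\sigma_\lambda$ be the scattering map of the unit ball for $e^{2\lambda w}g$.
The map $T=R_\eps\circ\sigma_\lambda$ takes the entry data of a chord to that of the next one.
On $P_a$ we have $\sigma_\lambda=A+\Order(\eps^2)$.
The map $A$ is a symplectic involution, so lemma~\ref{lma:refl} and \eqref{eq:psi} show that on $U=\{\abs\eta<2a/3\}$
\begin{equation}
\label{eq:Phi}
\Phi:=T^2=R_\eps\circ(AR_\eps A)+\Order(\eps^2)=\id+2\eps X_H+\Order(\eps^2),
\end{equation}
where
\[
H=K+K\circ A=\Psi(s_3)\sqrt{1-\abs\eta^2}.
\]
The map $\Phi$ is symplectic, commutes with rotations about the axis, and exactly preserves the angular momentum $J=(s\times\eta)\cdot e_3$.

By the choice of $\Psi$, the set $\{H>1\}$ is contained in $P_{a/2}$.
It has three components, which we call wells.
One lies over the band $\abs{s_3}<\delta$ and two lie over the caps $\abs{s_3}>1-\delta$.
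Fix a well $W$ and put
\[
h_0=\min\{\Psi(\delta/2),\Psi(1-\delta/2)\}>1.
\]

\emph{Step 2: coordinates and twist.}
Let $1<h<h_0$.
The condition $J=0$ means that $\eta$ is tangent to a great circle through $s$ and the poles.
On such a circle, with arc length $\varphi$, we have a system with one degree of freedom.
Its level set $H=h$ over an interval where $\Psi>1$ is a single closed curve without critical points.
The set $W\cap\{H=h,\ J=0\}$ is obtained by rotating this curve about the axis.

Rotations act freely on this set, since it contains neither of the points $(\pm e_3,0)$.
At each of its points $X_H$ and $X_J$ are nonzero.
They are independent, because reflection in the plane of the great circle preserves $X_H$ and reverses $X_J$.
Hence $(H,J)$ is a submersion there, and the quotient of the level set by rotations is a circle.

The map $(H,J)\colon W\to(1,\infty)\times\R$ is proper.
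So, near $(h,0)$, the quotient of $W$ by rotations is a smooth bundle of circles over the values of $(H,J)$, and the flow of $X_H$ runs along these circles.
Measuring time from a smooth section, we obtain coordinates $(\theta,h,j)$ on the quotient, with $\theta\in\R/\Z$, in which
\[
2X_H=\omega(h,j)\,\partial_\theta,\qquad\omega>0.
\]

For $J=0$ the flow of $X_H$ satisfies $\abs{\dot\varphi}=h^{-1}\Psi\sqrt{\Psi^2-h^2}$.
Its period in the quotient is at least the time
\[
\int_{\{\Psi>h\}}\frac{h\,\der\varphi}{\Psi\sqrt{\Psi^2-h^2}}
\]
needed to travel from the middle of the interval to a turning point.
The function $\Psi-1$ vanishes to infinite order at the ends of the interval, so by Fatou's lemma this time tends to infinity as $h\to1$.
Thus $\omega(h,0)\to0$, and there is $h_*\in(1,h_0)$ with $\partial_h\omega(h_*,0)\neq0$.

Choose $d,j_0>0$ so that $[h_*-3d,h_*+3d]\subset(1,h_0)$, and so that for $\abs{h-h_*}\leq3d$ and $\abs j\leq j_0$ the coordinates are defined and $\partial_h\omega\neq0$.
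Then choose $\rho\in(0,a/2)$ so that for each of the three wells
\begin{equation}
\label{eq:rho}
\rho\leq j_0\qquad\text{and}\qquad h_0\sqrt{1-\rho^2}>h_*+2d.
\end{equation}
None of these choices depends on $w$ or $\eps$.

\emph{Step 3: invariant curves.}
For each $\abs j\leq j_0$ the map $\Phi$ induces an embedding $\Phi_j$ of the annulus $\abs{h-h_*}\leq2d$ into the annulus $\abs{h-h_*}\leq3d$.
By \eqref{eq:Phi},
\[
\Phi_j(\theta,h)=\bigl(\theta+\eps\omega(h,j)+\Order(\eps^2),\ h+\Order(\eps^2)\bigr)
\]
uniformly in $j$.

We check the intersection property.
The set $U$ is a disc bundle over $S^2$, hence simply connected.
Therefore the closed form $\Phi^*(\eta\cdot\der s)-\eta\cdot\der s$ is exact.
Given a noncontractible simple closed curve $c$ in the annulus, lift it to a closed curve $\tilde c$ in $\{J=j\}$.
The curves $\tilde c$ and $\Phi(\tilde c)$ are $\Order(\eps)$ apart, so they are joined by a thin cylinder in $\{J=j\}$.
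By exactness and Stokes' theorem this cylinder has zero symplectic area.
The symplectic form on $\{J=j\}$ is the pullback of an area form on the annulus.
Thus the signed area between $c$ and $\Phi_j(c)$ is zero, and the two curves cannot be disjoint.

By theorem~\ref{thm:moser}, if $\eps$ is small enough, then for every $\abs j\leq j_0$ the map $\Phi_j$ has an invariant graph $c_j$ in $\abs{h-h_*}\leq d$.

\emph{Step 4: the curves cannot be crossed.}
Let $W_j^+$ consist of the points of $W\cap\{J=j\}$ which either have $H\geq h_*+2d$ or project to a point above $c_j$.
We claim that $\Phi(W_j^+)\subset W_j^+$.
By \eqref{eq:Phi} the map $\Phi$ moves points by $\Order(\eps)$ and changes $H$ by $\Order(\eps^2)$.
So a point of $W$ with $H\geq h_*+2d$ goes to a point of $W$ with $H>h_*+d$, which is in $W_j^+$.
The part of the annulus $\abs{h-h_*}\leq2d$ strictly above $c_j$ is connected.
Its image avoids $c_j$, since $\Phi_j$ is injective and maps $c_j$ onto itself.
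Its upper boundary is mapped above $c_j$, and hence so is all of it.
This proves the claim.

Now let $z=(s,\eta)$ be as in the statement.
Then $\abs{J(z)}\leq\rho$ and $H(z)\geq h_0\sqrt{1-\rho^2}$.
By \eqref{eq:rho} we have $z\in W_j^+$ with $j=J(z)$, where $W$ is the well over $s$.
Thus all $T^{2k}z$ lie in the compact set $W\cap\{H\geq h_*-d\}$, and all $T^{2k+1}z$ lie within $\Order(\eps)$ of its image under $A$.
Every chord ends within $\Order(\eps)$ of the entry point of the next one.
The projections of these two compact sets to $S$ lie in the open set $\abs{s_3}<\delta$ in case (1), and in the open set $\abs{s_3}>1-\delta$ in case (2).
The lemma follows for small $\eps$.
\end{proof}

\section{Proof of theorem~\ref{thm:lin}}
\label{sec:lin}

Let $\rho$ be as in lemma~\ref{lma:trap}, and take $r>0$ so small that $y\leq\rho$ on $\bar B(0,r)$.
We call a chord \emph{central} if its entry data $(s,\eta)$ lies in $P_\rho$.
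By lemma~\ref{lma:geod} only central chords meet $\bar B(0,r)$.
A central chord is \emph{upward} if $s_n<-\delta/2$ and \emph{downward} if $s_n>\delta/2$.

For $f$ supported in $\bar B(0,r)$ let $If(z)$ be its integral over the $g$-geodesic with entry data $z$.
The following lemma fixes the value of $r$, independently of $\eps$.
It is used only for the ``only if'' part of the theorem and for remark~\ref{rmk:sharp}.

\begin{lemma}
\label{lma:angle}
Let $r$ be small enough and let $f$ be continuous and supported in $\bar B(0,r)$.
If $If(s,\eta)=0$ for all $s$ in a nonempty open subset of $S$ and all $\eta$, then $f=0$.
\end{lemma}

\begin{proof}
We work in the coordinates $Y$.
For $\abs\eta\leq a$ the geodesic with entry data $(s,\eta)$ reaches its turning point after sweeping the angle $\pi/2$.
Thus it passes through $Y=\eta$ with velocity $-s$; this is also true for $\eta=0$.

The map $\Xi_s(\eta,t)=\exp_\eta(-ts)$ is real analytic in $(s,\eta,t)$ for small $\eta\perp s$ and $t$, and it is a diffeomorphism in $(\eta,t)$ near $(0,0)$.
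For small $r$ its inverse $(\eta_s(Y),t_s(Y))$ is defined near the support of $f$ for all $s\in S$, and is real analytic in $(s,Y)$.
Since $y$ is monotone on both sides of the turning point, the geodesics meet the support only for small $t$.
Hence for any polynomial $Q$ on $\R^n$ the function
\[
s\mapsto\int_{s^\perp}If(s,\eta)Q(\eta)\,\der\eta
=\int f(Y)\,Q(\eta_s(Y))\abs{\det D\Xi_s^{-1}(Y)}\der Y
\]
is real analytic on $S$.
It vanishes on an open set, and so everywhere.
As $If(s,\cdot)$ is continuous and compactly supported, we get $If=0$.
The geodesic ray transform on a simple domain is injective on $L^2$ \cite{Mu,SU}, so $f=0$ by lemma~\ref{lma:simple}.
\end{proof}

Now take $\eps$ so small that lemmas~\ref{lma:simple} and~\ref{lma:trap} (with $w=0$) apply.
Part (1) of the theorem is lemma~\ref{lma:simple}.

Let $f$ be odd and supported in $\bar B(0,r)$, and let $\gamma\in\Gamma_E$.
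Every central chord of $\gamma$ is upward or downward.
Indeed, otherwise lemma~\ref{lma:trap}(1), applied to the part of $\gamma$ starting with that chord, would show that $\gamma$ does not end in $E$.

An upward chord with entry data $z$ has exit data $Az$, so it ends on $C$.
Since $C\cap E=\emptyset$, it is not the last chord of $\gamma$.
By \eqref{eq:cap} the next chord has entry data $Az$ and is downward.
Conversely, a downward chord with entry data $z$ begins on $C$ and is not the first chord.
Its predecessor has exit data $z$, hence entry data $Az$ by lemma~\ref{lma:geod}, and is upward.

The central chords of $\gamma$ thus split into pairs with entry data $z$ and $Az$.
Each pair contributes $If(z)+If(Az)=0$, and the other chords miss the support of $f$.
Therefore $\brt_Ef=0$.

Suppose conversely that $f$ is supported in $\bar B(0,r)$ and $\brt_Ef=0$.
After subtracting its odd part, we may assume that $f$ is even.
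Let $z=(s,\eta)\in P_\rho$ with $s_n<-2\delta$.
The chords with entry data $z$ and $Az$ form a broken ray whose two endpoints are within $\Order(\eps)$ of $s$, and hence in $E$.
So $2If(z)=If(z)+If(Az)=0$.
For $\abs\eta>\rho$ we have $If(s,\eta)=0$ trivially, and lemma~\ref{lma:angle} gives $f=0$.
This proves theorem~\ref{thm:lin}.

To justify remark~\ref{rmk:sharp}, note that a central chord with $\abs{s_n}<\delta/2$ has both endpoints in the enlarged set.
If the transform of $f$ vanishes, then $If(s,\cdot)=0$ for these $s$, and lemma~\ref{lma:angle} applies.

\section{Proof of theorem~\ref{thm:nonlin}}
\label{sec:nonlin}

Put $x_0=\frac r2e_n$.
The only $g$-geodesic through both $x_0$ and $-x_0$ is the axis, because by lemma~\ref{lma:geod} a nonradial geodesic sweeps an angle less than $\pi$ between two interior points.
By compactness of $P_\rho$ there is $r_1\in(0,r/8)$ such that every $g$-geodesic meeting both of the balls
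\[
B_\pm=\bar B(\pm x_0,2r_1)
\]
has entry data with $\abs{s_n}>1-\delta/2$.

Let $w_+\neq0$ be smooth, radial about $x_0$, and supported in $\bar B(x_0,r_1)$.
Put $w_-(x)=w_+(-x)$ and
\[
g_\pm=e^{2\lambda w_\pm}g.
\]
Fix $\eps$ so small that theorem~\ref{thm:lin} holds and lemma~\ref{lma:trap} applies to both $w_+$ and $w_-$.
Then let $\lambda\in(0,\eps^2]$ be small.
By openness of simplicity, both $g_\pm$ are simple on $M$.

Let $\sigma_\pm$ and $L_\pm$ be the scattering maps and crossing times of the unit ball for $g_\pm$.
The map $x\mapsto-x$ exchanges the two metrics, so
\begin{equation}
\label{eq:swap}
\sigma_-=A\sigma_+A,\qquad L_-=L_+\circ A.
\end{equation}
If the $g$-geodesic with entry data $z$ misses the support of $w_\pm$, then $\sigma_\pm z=\sigma z$ and $L_\pm(z)=L(z)$.
This is so in particular for $z\notin P_\rho$.
On $P_a$ we have $\sigma_\pm=A+\Order(\lambda)$.

\begin{lemma}
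\label{lma:pair}
Let $\lambda$ be small, and let $z=(s,\eta)\in P_\rho$ with $\abs{s_n}\leq1-\delta/2$.
Then
\[
\sigma_+^2z=\sigma_-^2z\qquad\text{and}\qquad L_+(z)+L_+(\sigma_+z)=L_-(z)+L_-(\sigma_-z).
\]
\end{lemma}

\begin{proof}
The $g$-geodesic with entry data $z$ misses at least one of $B_\pm$.
The claim is symmetric in the two signs, so we may assume that it misses $B_-$.
Then $\sigma_-z=Az$ and $L_-(z)=L_0$.
By \eqref{eq:swap},
\[
\sigma_-^2z=A\sigma_+z,\qquad L_-(\sigma_-z)=L_+(z).
\]
On the other hand, the $g$-geodesic with entry data $Az$ misses $B_+$.
Since $\sigma_+z=Az+\Order(\lambda)$, the point $\sigma_+z$ lies in $P_a$, and its $g$-geodesic misses $\bar B(x_0,r_1)$.
Hence $\sigma_+^2z=A\sigma_+z$ and $L_+(\sigma_+z)=L_0$.
Comparing the two computations proves the lemma.
\end{proof}

Let $\gamma$ be a broken ray for $g_+$ from a point of $E'$ to its first return to $E'$.
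By lemma~\ref{lma:trap}, every central chord of $\gamma$ satisfies $\delta/2<\abs{s_n}<1-\delta/2$.

An upward chord with entry data $z$ has exit data $Az+\Order(\lambda)$, so it ends on $C$.
It is followed by a chord with entry data $\sigma_+z$, which is not upward.
A downward chord begins on $C$, so it has a predecessor.
The predecessor is central, because $\sigma_+$ preserves $\abs\eta$ outside $P_\rho$.
It is upward, because $\sigma_+=A+\Order(\lambda)$ on $P_\rho$.
Consequently $\gamma$ is a succession of blocks of two kinds:
\begin{itemize}
\item a single chord which is not central, or
\item an upward chord together with the chord following it.
\end{itemize}

Start a $g_-$-ray with the initial position and velocity of a block.
We claim that after the same number of chords it has the same position, velocity and elapsed time as the block.
For the first kind this is clear, since the chord misses the supports of $w_\pm$.
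For the second kind, let $z$ be the common entry data.
In both metrics the intermediate reflection takes place on $C$.
By \eqref{eq:cap} the second chord has exit data $\sigma_\pm^2z$.
The elapsed time is $L_\pm(z)+L_\pm(\sigma_\pm z)$ minus the lengths of the two straight segments outside $M$, and these are determined by $z$ and $\sigma_\pm^2z$.
The claim now follows from lemma~\ref{lma:pair}.

Reflections inside blocks occur on $C$, which is disjoint from $E'$.
By induction over the blocks, the $g_-$-ray with the initial velocity of $\gamma$ first returns to $E'$ at the same time and with the same velocity as $\gamma$.
The same argument applies with the metrics exchanged, so a ray returns for one metric if and only if it returns for the other.
Thus $g_+$ and $g_-$ have the same broken lens data on $E'$.

Finally, suppose that $\phi\colon(M,g_+)\to(M,g_-)$ is an isometry fixing $E'$ pointwise.
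It preserves the geodesics normal to $E'$, and both metrics are Euclidean near the boundary, so $\phi$ is the identity near $E'$.
It is also a conformal map of the Euclidean domain $M$.
Hence it is real analytic in the interior: it is holomorphic if $n=2$, and a M\"obius transformation if $n\geq3$ by Liouville's theorem.
So $\phi=\id$ and $g_+=g_-$, which contradicts $w_+\neq w_-$.
This completes the proof of theorem~\ref{thm:nonlin}.

\end{document}
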